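# Boundary data as coordinates: a short proof of the Anderson–Khuri theorem on static vacuum metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Khuri proved that the moduli space of asymptotically flat static vacuum metrics with boundary is a smooth Banach manifold, on which Bartnik's boundary map is smooth and Fredholm of index zero. We give a short proof by showing that an explicit finite-rank correction of the boundary map is a chart. The analytic inputs are Schauder theory, the inverse function theorem, and the Carleman estimate for the scalar Laplacian.

## 1. The theorem

Let $M$ be a smooth connected 3-manifold with compact boundary $\Sigma\ne\emptyset$ and one end, identified with the exterior of a ball in $\mathbb R^3$. Assume $\pi_1(M,\Sigma)=0$, that is, $\Sigma$ is connected and $\pi_1\Sigma\to\pi_1M$ is onto. The main case is $M=\mathbb R^3\setminus B$.

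Fix $m\ge3$, $0<\alpha<1$ and $\frac12<\delta<1$. Let $C^{j,\alpha}_q$ be the usual weighted Hölder space of tensors on $M$ of size $O(r^q)$, where $r=|x|$ and each derivative gains a factor $r^{-1}$.

Let $\mathbb E$ be the set of pairs $(\bar g,u)$, consisting of a metric and a positive function, with $\bar g-g_{\rm euc},\ u-1\in C^{m,\alpha}_{-\delta}$ and
$$u\,\mathrm{Ric}_{\bar g}=\nabla^2_{\bar g}u,\qquad \Delta_{\bar g}u=0.$$
Two pairs are equivalent if they are related by a diffeomorphism that is the identity on $\Sigma$. The moduli space $\mathcal E$ is the quotient, with the quotient topology. This is the definition in [AK, §1]. (One cannot require the diffeomorphisms to tend to the identity at infinity, as in [AK, §2]: changes of asymptotic coordinates would then give the boundary map infinite-dimensional fibres. Compare [AH2].)

Let $N$ be the $\bar g$-unit normal of $\Sigma$ pointing into $M$. Let $\gamma$, $A=\nabla N$ and $H=\operatorname{tr}A$ be the induced metric, second fundamental form and mean curvature. The Bartnik map $\Pi=(\gamma,H)$ takes values in $\mathcal B^m$, where
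$$\mathcal B^j=C^{j,\alpha}(S^2T^*\Sigma)\times C^{j-1,\alpha}(\Sigma).$$
Each pair $(\bar g,u)$ also determines a linear functional $Q$ on $\mathcal B^j$:
$$Q\cdot(\dot\gamma,\dot H)=\int_\Sigma\big(\langle uA-N(u)\gamma,\dot\gamma\rangle_\gamma+2u\dot H\big)\,da_\gamma .$$
Both $\Pi$ and $Q$ depend only on the equivalence class.

**Theorem.**

1. *$\mathcal E$ is a smooth Hausdorff Banach manifold modelled on $\mathcal B^m$, and $\Pi$ is a $C^\infty$ Fredholm map of index $0$.*
2. *At each point of $\mathcal E$ there are finitely many smooth $y_1,\dots,y_d\in\mathcal B^m$ such that*
$$\Psi=\Pi+\sum_{i=1}^d(Q\cdot y_i)\,y_i\tag{1}$$
*is a chart near that point. Its inverse is given by a smooth family of solutions.*

Part 1 is Theorem 1.1 of Anderson and Khuri [AK], in the generality of their Theorem 3.6. Part 2 is the refinement from which we deduce it. Their Theorems 1.2 and 1.3, on outer-minimizing boundaries, are further results built on this one and are not treated here. The existence statement they draw from them, that the image of $\Pi$ has interior, is recovered in §7.

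### Previous work

The proof in [AK] follows Anderson's work on compact Einstein manifolds [A1]. It uses one gauge for the Fredholm property. To prove a submersion theorem it uses a second gauge, with a non-diagonal symbol and different boundary conditions. Ellipticity, self-adjointness and the Cauchy data of the cokernel each require a long computation. The index and the slice theorem are imported from [A1], and unique continuation for the Einstein equations from Anderson and Herzlich [AHe].

An [An] extended this proof to stationary metrics along the same lines, and the survey [A3] refers to [AK] for the result. An and Huang [AH1, AH2, AH3] prove local well-posedness at solutions where the linearized problem has only pure-gauge kernel, and show that many solutions are of this kind. I know of no other proof that covers degenerate solutions.

### What is new

* **The chart (1).** It reduces the theorem to the injectivity of one operator of index zero. No second gauge, submersion theorem or cokernel analysis is needed. Since (1) is diffeomorphism invariant, smoothness of the transition maps is immediate, although the diffeomorphism action loses derivatives.
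* **A direct proof of the linearized unique continuation.** In dimension three it reduces to one inequality for one scalar function. Neither [AHe] nor analyticity is used.

Several ideas are borrowed. That symmetry and unique continuation yield a manifold of solutions goes back to White [W]. The classical conformal change of §3 is used for this problem in [An]. The functional $Q$ appears in [AK, Prop. 3.7]. Versions of Lemma 1, and the addition of finitely many conditions to the harmonic gauge, are due to An and Huang [AH1, AH2]. Coupling a Carleman estimate to transport equations is the method of [Bi, Al, IK]; see [CD] for nonlinear unique continuation of static metrics. Everything we use from these sources is proved below.

## 2. Classical tools

Let $g$ be a metric with $g-g_{\rm euc}\in C^{m,\alpha}_{-\delta}$, let $\Delta=\operatorname{tr}\nabla^2$ act on a tensor bundle, and let $2\le j\le m$.

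**(A) Schauder theory.** Let $P=\Delta+p_1\nabla+p_2$ with $p_i\in C^{m-2,\alpha}_{-i-\delta}$. Let $B=(B_0,B_1)$ be boundary operators satisfying the complementing condition, where $B_i$ has order $i$ and $C^{m-i,\alpha}$ coefficients. For $q\in\{-\delta,1-\delta\}$ there is a compact $M_0\subset M$ such that all $k\in C^{2,\alpha}_q$ satisfy
$$\|k\|_{C^{j,\alpha}_q}\le C\Big(\|Pk\|_{C^{j-2,\alpha}_{q-2}}+\sum_i\|B_ik\|_{C^{j-i,\alpha}(\Sigma)}+\sup_{M_0}|k|\Big).$$
The left side is finite whenever the right side is. This is [ADN] combined with the Newton potential estimate on the end; see [LP, §9]. Thus $(P,B)$ has closed range and finite-dimensional kernel. The index of such operators is unchanged along continuous paths and under finite-rank perturbations [K, Ch. IV, §5].

**(B) Model problems.** Take $P=\Delta$. At weight $-\delta$, the problem with Dirichlet conditions on a subbundle and Neumann conditions on its orthogonal complement is an isomorphism. At weight $1-\delta$, the Dirichlet problem is onto.

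For the first statement, Lax–Milgram and Hardy's inequality give existence and uniqueness, and the barrier $r^{-\delta}$ for $|k|$ gives the decay. For the second, solve near infinity by perturbing the Euclidean right inverse, whose kernel is a multiple of $|x-x'|^{-1}-|x'|^{-1}$. Then remove the compactly supported error by the first statement.

**(C) The scalar Carleman estimate.** Let $S$ be a closed surface, and give $S\times[-1,1]$ a $C^2$ metric. Let $t$ be the last coordinate, let $\rho=e^{-\mu t}$ with $\mu$ large, and put $\|\cdot\|_\tau=\|e^{\tau\rho}\cdot\|_{L^2}$. For all large $\tau$ and all functions $\psi\in H^2$ supported in the interior,
$$\tau^{3/2}\|\psi\|_\tau+\tau^{1/2}\|d\psi\|_\tau+\tau^{-1/2}\|\nabla^2\psi\|_\tau\le C\|\Delta\psi\|_\tau .$$
This is [H, Thm. 8.3.1], patched with a partition of unity.

## 3. Two identities

Put $g=u^2\bar g$, $f=\log u$ and $z=(g,f)$. The static equations become
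$$\mathrm{Ric}_g=2\,df\otimes df,\qquad\Delta_gf=0.\tag{2}$$
Let $Z^j$ be the space of all pairs $z$ with $g-g_{\rm euc},\,f\in C^{j,\alpha}_{-\delta}$. We regard $\mathbb E$ as a subset of $Z^m$. The maps $\Pi$ and $Q$ are smooth on $Z^j$ for $2\le j\le m$.

Fix $z_0=(g_0,f_0)\in\mathbb E$, and let $(\cdot,\cdot)$ be the $L^2$ product of $g_0$. Variations of $z$ are written $k=(h,v)$. Put
$$T=\mathrm{Ric}_g-2\,df\otimes df-\tfrac12(\mathrm{scal}_g-2|df|^2)g,$$
and define the smooth map $E:Z^j\to C^{j-2,\alpha}_{-2-\delta}$ by
$$(E(z),k)=\int_M\big(-\langle T,h\rangle_g+4v\Delta_gf\big)\,dv_g .$$
The integral converges for $k\in C^0_{-\delta}$ because $\delta>\frac12$. The equation $E(z)=0$ is equivalent to (2). We write $E',\Pi',Q'$ for derivatives at $z_0$.

Let $\chi$ be a radial cutoff supported in the end and equal to $1$ near infinity. Let $\mathcal X$ be the Banach space of vector fields
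$$X=\chi\,\Omega x+Y,\qquad \Omega\in\mathfrak{so}(3),\quad Y\in C^{2,\alpha}_{1-\delta},\quad Y|_\Sigma=0 .$$
The operator $D_zX=(\mathcal L_Xg,Xf)$ maps $\mathcal X$ to $C^{1,\alpha}_{-\delta}$ and depends continuously on $z\in Z^m$. Put $D=D_{z_0}$.

**Lemma 1.**

(a) *The form $(E'k,l)+Q'k\cdot\Pi'l$ is symmetric in $k,l\in C^{m,\alpha}_{-\delta}$.*

(b) *$(E(z),D_zX)=0$ for all $z\in Z^m$ and $X\in\mathcal X$. Hence also $(E'k,DX)=0$.*

*Proof.* (a) By cutting off and dominated convergence, we may assume $k$ and $l$ have bounded support. On a compact domain $M_0$ large enough to contain the supports, consider
$$I(z)=\int_{M_0}(\mathrm{scal}_g-2|df|^2)\,dv_g-4\int_\Sigma\nu f\,da_g,$$
where $\nu$ is the inward $g$-unit normal. The first variation of $\int\mathrm{scal}_g\,dv_g$ has the classical boundary integrand $2H_g'+\langle A_g,h\rangle$. Hence that of $I$ has boundary integrand
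$$2(H_g-2\nu f)'+\langle A_g-2(\nu f)g^\top,h\rangle_g+4v\,\nu f .$$
Substitute $g^\top=u^2\gamma$, $H_g-2\nu f=H/u$ and $A_g-2(\nu f)g^\top=uA-N(u)\gamma$. The terms containing $v$ cancel, leaving
$$dI_z(k)=(E(z),k)+Q(z)\cdot d\Pi_z(k).$$
Differentiate at $z_0$. The second derivatives of $I$ and $\Pi$ are symmetric, which gives (a).

(b) The Bianchi identity gives $\operatorname{div}T=-2(\Delta f)\,df$, so the integrand is $-2\operatorname{div}(T(X,\cdot))$. There is no flux through $\Sigma$. The flux of $T(X,\cdot)$ through $\{r=R\}$ is
$$\int_{r=R}T_0(\Omega x,\partial_r)\,da_{\rm euc}+O(R^{1-2\delta}),$$
where $T_0$ is the Euclidean linearized Einstein tensor of $\chi\cdot(g-g_{\rm euc})$. Since $T_0$ is symmetric and divergence free on all of $\mathbb R^3$, this integral vanishes. Let $R\to\infty$. The second assertion follows by differentiating at $z_0$. ∎

## 4. The gauge

From now on, differential operators refer to $g_0$. Put
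$$\beta(h,v)=\operatorname{div}h-\tfrac12d\operatorname{tr}h-2v\,df_0 .$$
By (2),
$$\beta DX=\Delta X+\mathrm{Ric}(X)-2(Xf_0)\,df_0=\Delta X.$$
By (A) and (B), $\beta D:\mathcal X\to C^{0,\alpha}_{-1-\delta}$ is onto and has a kernel of finite dimension $p$. The map $D$ is injective, because a Killing field vanishing on $\Sigma$ is zero. So there are smooth compactly supported $\eta_1,\dots,\eta_p$ such that the functionals $(\eta_i,DX)$ are coordinates on $\ker\beta D$. Set
$$Gk=\big(\beta k,(\eta_1,k),\dots,(\eta_p,k)\big).$$
Then
$$GD:\mathcal X\to C^{0,\alpha}_{-1-\delta}\times\mathbb R^p\quad\text{is an isomorphism.}\tag{3}$$
Write $G^*Gk=\beta^*\beta k+\sum(\eta_i,k)\eta_i$, where $\beta^*$ is the formal adjoint.

**Lemma 2.** *Let $k\in C^{m,\alpha}_{-\delta}$ and $\beta k|_\Sigma=0$. Suppose either that $E'k=G^*Gk$, or that $k$ is small and $E(z_0+k)=G^*Gk$. Then $Gk=0$.*

*Proof.* Put $z=z_0$ in the first case and $z=z_0+k$ in the second. By (3) and continuity, there is $X\in\mathcal X$ with $GD_zX=Gk$. Lemma 1(b) and an integration by parts give
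$$0=(G^*Gk,D_zX)=\|\beta k\|_{L^2}^2+\sum(\eta_i,k)^2.$$
The boundary terms are zero on $\Sigma$ and $O(R^{1-2\delta})$ on $\{r=R\}$. ∎

**Lemma 3.** *For $2\le j\le m$, the operator*
$$Lk=\big(E'k-G^*Gk,\ \beta k|_\Sigma,\ \Pi'k\big)$$
*is Fredholm of index $0$ from $C^{j,\alpha}_{-\delta}$ to $C^{j-2,\alpha}_{-2-\delta}\times C^{j-1,\alpha}(T^*M|_\Sigma)\times\mathcal B^j$. If $Lk$ lies in the target space for $j=m$, then $k\in C^{m,\alpha}_{-\delta}$.*

*Proof.* Discard the smooth finite-rank term containing the $\eta_i$. To leading order, $\mathrm{Ric}'h=-\frac12\Delta h+\operatorname{sym}\nabla\beta k$. Hence $E'-\beta^*\beta$ has principal part
$$\big(\tfrac12\Delta(h-\tfrac12(\operatorname{tr}h)g_0),\ 4\Delta v\big).$$
Use the unknowns $(w,v)$, where $w=h-2vg_0$ is $u^2$ times the variation of $\bar g$. Up to an invertible algebraic factor, the interior operator then has the form in (A).

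Let $0$ be the normal index and $a,b$ tangential indices. The table lists the boundary operators, after an invertible recombination, with their principal parts and a model for each.

| Operator | Principal part | Model |
|---|---|---|
| $u^2\gamma'$ | $w_{ab}$ | $w_{ab}$ |
| $(\beta k)_0+H'/u$ | $\partial_0(\frac12w_{00}-v)$ | $\partial_0(\frac12w_{00}-v)$ |
| $(\beta k)_a$ | $\partial_0w_{0a}+\partial_bw_{ab}-\partial_a(\frac12\operatorname{tr}w+v)$ | $\partial_0w_{0a}$ |
| $H'/u$ | $\frac12\partial_0w_{aa}-\partial_aw_{0a}$ | $\partial_0v$ |

By (B), $\Delta$ with the model conditions (read with covariant derivatives) is an isomorphism. Join it, at $s=0$, to our problem, at $s=1$, by a straight line.

To check the complementing condition, put $\partial_a=i\zeta_a$ with $|\zeta|=1$, and $\partial_0=-1$. The four rows give in turn
$$w_{ab}=0,\qquad w_{00}=2v,\qquad w_{0a}=-2is\zeta_av,\qquad(2s^2+1-s)v=0 .$$
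So $(w,v)=0$ for every $s\in[0,1]$. Both assertions now follow from (A). ∎

**Lemma 4.** *Every $z\in\mathbb E$ near $z_0$ is equivalent to some $\tilde z\in\mathbb E$ with $G(\tilde z-z_0)=0$. Moreover $\tilde z\to z_0$ in $Z^2$ as $z\to z_0$ in $Z^m$.*

*Proof.* Let $\exp$ belong to a smooth metric that is Euclidean on the end and a product near $\Sigma$. For small $X=\chi\Omega x+Y\in\mathcal X$, let $\phi_X$ be the map $\exp Y$ followed by $x\mapsto e^{\chi\Omega}x$. This is a diffeomorphism fixing $\Sigma$.

Since $m\ge3$, the map $(X,z)\mapsto\phi_X^*z-z_0$ is $C^1$ from a neighbourhood of $(0,z_0)$ in $\mathcal X\times Z^m$ to $C^{1,\alpha}_{-\delta}$. By (3) and the implicit function theorem, there is $X(z)$, tending to $0$ as $z\to z_0$, such that $\phi=\phi_{X(z)}$ and $\tilde z=\phi^*z$ satisfy $G(\tilde z-z_0)=0$.

In coordinates, second derivatives of $\phi$ enter $\beta(\tilde z-z_0)_j$ only through the term $g_{ab}(\phi)\,\partial_j\phi^b\,g_0^{il}\partial_i\partial_l\phi^a$. So $g_0^{il}\partial_i\partial_l\phi^a$ equals an expression that is smooth in $(\partial\phi,z\circ\phi,z_0)$ and linear in $((\partial z)\circ\phi,\partial z_0)$.

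Iterating the scalar Schauder estimates, with $\phi|_\Sigma=\mathrm{id}$, bounds $Y$ in $C^{m+1,\alpha}_{1-\delta}$. Thus $\tilde z-z_0$ is bounded in $C^{m,\alpha}_{-\delta}$ and tends to $0$ in $C^{1,\alpha}_{-\delta}$. By interpolation it tends to $0$ in $C^{2,\alpha}_{-\delta}$. ∎

## 5. Unique continuation

**Lemma 5.** *If $k=(h,v)\in C^{m,\alpha}_{-\delta}$ satisfies $E'k=0$, $\Pi'k=0$ and $Q'k=0$, then $k=DX$ for some $X\in\mathcal X$.*

*Proof.* **Step 1: the equations in frames.** Regard $V=(TM,g_0)$ as a fixed Euclidean bundle. An isomorphism $\theta:TM\to V$ defines a metric, whose Levi-Civita connection is the unique metric connection on $V$ with $d^\nabla\theta=0$.

In dimension three the Ricci tensor determines the curvature. So (2) expresses the curvature $R$ of $\nabla$ as an algebraic function of $\theta$ and $df$. In particular the curvature of $g_0$ is $C^2$.

Choose a $C^3$ variation $b$ of $\theta=\mathrm{id}$ with $b+b^{t}=h$, and with $b=h/2$ on the end. Since $\gamma'=0$ and $u'=0$ on $\Sigma$, the tangential part of $h$ vanishes there. We can therefore choose the skew part of $b$ so that $b|_{T\Sigma}=0$.

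Let $c$ be the resulting variation of $\nabla$, so that $d^\nabla b+c\wedge\theta=0$. The variation of $R$ is $d^\nabla c$. Thus $a=(b,c)$ is a $C^2$ one-form with values in $V\oplus\mathfrak{so}(V)$, and the linearized equations have the form
$$d^\nabla a=P_1a+P_2\,dv,\qquad \Delta v=P_3a+P_4\nabla a,\tag{4}$$
with $C^1$ coefficients $P_i$.

Infinitesimal diffeomorphisms and rotations of $V$ give solutions of (4). For a section $\xi=(X,\lambda)$ of $V\oplus\mathfrak{so}(V)$ these are
$$a_\xi=\big(\nabla X-\lambda,\ \nabla\lambda+R(X,\cdot)\big),\qquad v_\xi=Xf_0 .$$
By approximation, they solve (4) for every $\xi\in C^2$. We will find $\xi$ with
$$(a_\xi,v_\xi)=(a,v),\tag{5}$$
which implies $DX=k$.

On any collar $S\times[0,1]\subset M$, the equation $a_\xi(\partial_t)=a(\partial_t)$ is a linear ODE for $\xi$ with $C^2$ coefficients. Given $C^2$ initial values, it has a $C^2$ solution. Then $\tilde a=a-a_\xi\in C^1$ and $\tilde v=v-v_\xi\in C^2$ solve (4), and $\tilde a(\partial_t)=0$.

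**Step 2: if $\tilde a$, $\tilde v$ and $d\tilde v$ vanish at $t=0$, then (5) holds on the collar.** Contract the first equation of (4) with $\partial_t$. This gives a linear ODE in $t$ for $\tilde a$, with $C^1$ coefficients and a source linear in $d\tilde v$. By Duhamel's formula, $\tilde a$ is the integral over $[0,t]$ of a $C^1$ kernel times $d\tilde v$. Differentiating once and inserting the result in the second equation gives
$$|\Delta\tilde v|\le C|d\tilde v|+C\int_0^t\big(|d\tilde v|+|\nabla^2\tilde v|\big)\,ds .\tag{6}$$

Fix $t_0<1$. Let $\psi$ be $\tilde v$ times a cutoff that equals $1$ for $t\le t_0$ and $0$ near $t=1$. Extend the metric to $t\ge-1$ and extend $\psi$ by zero, so that $\psi\in H^2$.

Since $\rho'$ is bounded above by a negative constant, Young's inequality shows that $\int_0^t$ has operator norm $O(\tau^{-1})$ for $\|\cdot\|_\tau$. So (C) and (6) give
$$\tau^{1/2}\|d\psi\|_\tau+\tau^{-1/2}\|\nabla^2\psi\|_\tau\le C\|d\psi\|_\tau+C\tau^{-1}\|\nabla^2\psi\|_\tau+Ce^{\tau\rho(t_0)} .$$
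For large $\tau$ the first two terms on the right are absorbed. Letting $\tau\to\infty$ gives $d\psi=0$ for $t<t_0$. Hence $\tilde v=0$ on the collar, and then $\tilde a=0$ by the ODE.

**Step 3: starting at $\Sigma$.** The hypotheses give $\gamma'=0$, $H'=0$, $u'=0$ and $uA'=(Nu)'\gamma$ on $\Sigma$. Taking the trace gives $(Nu)'=0$, so $A'=0$. Hence the variations of $A_g$, $f|_\Sigma$ and $\nu f$ vanish.

By the Gauss–Weingarten formulas, $\theta|_{T\Sigma}$ and $A_g$ determine the connection along $\Sigma$. So $c|_{T\Sigma}=0$. Also $\theta\nu$ is the unit normal of $\theta(T\Sigma)$, so its variation is zero. Thus $\nu'=-b\nu$, and $(\nu f)'=0$ reads $\nu v=df_0(b\nu)$.

On a collar of $\Sigma$, solve the ODE with $\xi|_\Sigma=0$. Then $a_\xi|_{T\Sigma}=0$, so $\tilde a=0$ and $\tilde v=0$ on $\Sigma$. In particular $\nabla X=b$ there, and
$$\nu\tilde v=\nu v-df_0(\nabla_\nu X)=0.$$
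By Step 2, (5) holds on the collar. For $M=\mathbb R^3\setminus B$ such collars exhaust $M$.

For general $M$, suppose a solution of (5) is given near a point inside an embedded closed ball. Removing a small ball about that point leaves a collar, so Step 2 extends the solution over the whole ball. The extension is unique, because (5) is an ODE along every curve. Thus the germs of solutions form a covering space of the interior of $M$. Since $\pi_1(M,\Sigma)=0$, the section found near $\Sigma$ extends to $M$.

**Step 4: growth of $X$.** By (5), $\nabla^2X=\nabla b+c-R(X,\cdot)$. On the end this gives
$$|\partial^2X|\le Cr^{-1-\delta}\big(1+|\partial X|+|X|/r\big).$$
Gronwall's inequality along rays bounds $\partial X$. The same equation then gives $\partial^2X\in C^{0,\alpha}_{-1-\delta}$. Hence $X-\chi\Omega x\in C^{2,\alpha}_{1-\delta}$ for a constant matrix $\Omega$. This matrix is skew because $\mathcal L_Xg_0=h$ tends to $0$. So $X\in\mathcal X$. ∎

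## 6. Proof of the theorem

**Choice of the $y_i$.** Let $K=\ker L$. By Lemmas 2 and 3, $K$ is finite dimensional and
$$K=\{k\in C^{m,\alpha}_{-\delta}:\ E'k=0,\ Gk=0,\ \Pi'k=0\}.$$
If $k\in K$ and $Q'k=0$, then $k=DX$ by Lemma 5, and $X=0$ by (3). So $Q'$ is injective on $K$. Choose a basis $\kappa_1,\dots,\kappa_d$ of $K$ and smooth $y_1,\dots,y_d\in\mathcal B^m$ with
$$Q'\kappa_i\cdot y_l=\delta_{il}.$$
Define $\Psi$ by (1), and put
$$F(z)=\big(E(z)-G^*G(z-z_0),\ \ \beta(z-z_0)|_\Sigma,\ \ \Psi(z)\big).$$

**The derivative $F'$ at $z_0$ is invertible for $2\le j\le m$.** It differs from $L$ by a finite-rank operator with smooth range. So it has index $0$, and its kernel lies in $C^{m,\alpha}_{-\delta}$.

Suppose $F'k=0$. Lemma 2 gives $Gk=0$, hence $E'k=0$. By Lemma 1(a),
$$Q'\kappa_i\cdot\Pi'k=Q'k\cdot\Pi'\kappa_i=0 .$$
Apply the functional $Q'\kappa_i$ to the equation $\Pi'k+\sum_l(Q'k\cdot y_l)y_l=0$. This gives $Q'k\cdot y_i=0$ for every $i$. Therefore $\Pi'k=0$, so $k\in K$. The coordinates of $k$ in the basis $\kappa_i$ are the numbers $Q'k\cdot y_i$, so $k=0$.

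**The quotient map is open and $\mathcal E$ is Hausdorff.** Suppose $\phi^*z=\tilde z$, with $z,\tilde z\in\mathbb E$ and $\phi|_\Sigma=\mathrm{id}$. The isometry $\phi$ has bounded differential and preserves the distance to $\Sigma$, so $r\circ\phi$ is comparable to $r$ on the end. The transformation law
$$\partial_i\partial_l\phi^a=\tilde\Gamma_{il}^{n}\,\partial_n\phi^a-\Gamma^a_{bc}(\phi)\,\partial_i\phi^b\partial_l\phi^c$$
then bounds $\partial\phi$ in $C^{m,\alpha}_0$. The same holds for $\phi^{-1}$. Thus $\phi^*$, which sends $z+k$ to $\tilde z+\phi^*k$, is a homeomorphism of $\mathbb E$. So the quotient map is open.

These bounds are locally uniform in $z$ and $\tilde z$, so the equivalence relation is closed by Arzelà–Ascoli. An open quotient by a closed relation is Hausdorff.

**$\Psi$ is a chart.** By the inverse function theorem with $j=2$, $F$ is injective on a neighbourhood $\mathcal N$ of $z_0$ in $Z^2$. With $j=m$, it gives an open neighbourhood $W$ of $\Psi(z_0)$ in $\mathcal B^m$ and a smooth map $\sigma:W\to Z^m$ with
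$$F(\sigma(y))=(0,0,y),\qquad\sigma(\Psi(z_0))=z_0 .$$
After shrinking $W$, we have $\sigma(W)\subset\mathcal N$, and $\sigma(W)\subset\mathbb E$ by Lemma 2.

Let $U$ be a small open neighbourhood of $z_0$ in $\mathbb E$, with $\Psi(U)\subset W$. For $z\in U$, Lemma 4 gives an equivalent solution $\tilde z\in\mathcal N$ with $G(\tilde z-z_0)=0$. Since $\Psi$ is diffeomorphism invariant, $F(\tilde z)=(0,0,\Psi(z))$. Injectivity on $\mathcal N$ gives $\tilde z=\sigma(\Psi(z))$, and so
$$[z]=[\sigma(\Psi(z))]\qquad\text{for all }z\in U .$$
Thus $\Psi$ maps the open set $[U]\subset\mathcal E$ homeomorphically onto the open set $\{y\in W:[\sigma(y)]\in[U]\}$, with inverse $y\mapsto[\sigma(y)]$.

**Conclusion.** Any other such chart $\Psi_1$ is given by formula (1), which is smooth on all of $Z^m$. So the transition map $\Psi_1\circ\sigma$ is smooth, and these charts make $\mathcal E$ a smooth Banach manifold. In the chart $\Psi$, the Bartnik map is
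$$\Pi(\sigma(y))=y-\sum_{i=1}^d\big(Q(\sigma(y))\cdot y_i\big)\,y_i .$$
This map is smooth, and its derivative is the identity plus an operator of finite rank. It is therefore Fredholm of index $0$. ∎

## 7. Existence of static extensions

If $K=0$, then $\Psi=\Pi$. This gives a short proof of the following known result [A2, AH1].

**Corollary.** *For $M=\mathbb R^3\setminus B$, the map $\Pi$ is a local diffeomorphism at the flat exterior of the unit ball. In particular, all Bartnik data near $(\gamma_{S^2},2)$ have static vacuum extensions.*

*Proof.* Let $k=(h,v)\in K$. Since $f_0=0$, the function $v$ is harmonic. For any static solution, the Gauss equation gives
$$\Delta_\gamma u+HN(u)=u\big(\tfrac12\mathrm{scal}_\gamma-\tfrac14H^2+\tfrac12|A-\tfrac12H\gamma|^2\big).$$
Linearizing with $\gamma'=0$ and $H'=0$ gives $\Delta_{S^2}v+2\partial_rv=0$ on $S^2$. Multiplying by $v$ and integrating gives
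$$\int_{S^2}|\nabla^{S^2}v|^2+2\int_M|dv|^2=0,$$
so $v=0$. Then $\mathrm{Ric}'h=0$, and by the Codazzi equation the trace-free tensor $A'$ is divergence free. Such a tensor on $S^2$ vanishes. Thus $Q'k=0$, and $k=0$ because $Q'$ is injective on $K$. ∎
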